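\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\paragraph}[1]{\par\vspace{7pt}\noindent\textbf{#1.}}

\newcommand{\ShEx}{\textsf{ShEx}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sh}{\mathbin{\|}}
\newcommand{\dbl}{\mathbin{::}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\anc}{\mathsf{anc}}
\newcommand{\All}{\mathsf{All}}
\newcommand{\Rest}{\mathsf{Rest}}
\newcommand{\Sc}{\mathit{Scale}}
\newcommand{\Mul}{\mathit{Mul}}
\newcommand{\Rem}{\mathit{Rem}}
\newcommand{\Bad}{\mathit{Bad}}
\newcommand{\TwoEXP}{\mathrm{2EXP}}
\newcommand{\AEXP}{\mathrm{2AEXP(poly)}}
\newcommand{\tr}[1]{[\![#1]\!]}

\title{Containment of Shape Expression Schemas\\
with Inheritance, Negation, and Inverse Edges}
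\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of containment for shape expression schemas
(\ShEx) with the operators that the language has acquired on its way to
standardization: Boolean connectives, stratified negation, inverse edges, and
\emph{inheritance}. Over finite graphs the problem is decidable, and it is
polynomial-time equivalent to Presburger arithmetic, that is, complete for
alternating doubly exponential time with polynomially many alternations. Without
negation it is co2NEXP-complete, and each nested negation adds exactly one level
of the doubly exponential hierarchy. The lower bounds need only two
non-recursive types per schema. Decidability rests on two assumptions, and
neither can be dropped: schemas name no individual node, and inherited
restrictions do not call each other cyclically. The published definition of
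inheritance does not impose the second one. Finally, validation with inheritance
is PSPACE-complete.
\end{abstract}

\section{Introduction}

A \emph{shape expression schema} (\ShEx) describes RDF graphs by means of types,
each defined by a regular expression over the bag of edges at a
node~\cite{SBL15}. The language has grown since it was first studied.
Version~2.1 offers Boolean connectives, stratified negation, and constraints on
incoming edges~\cite{BLP17,Spec}. The version proposed for IEEE standardization
adds \emph{inheritance}~\cite{Inh}: the edges of a node are divided between a
type and the bases it extends, and each base may restrict its share. The
following schema fragment uses all of these features.
\begin{align*}
&\text{base }\mathtt{Parcel}:\quad
  (\mathtt{item}\dbl\top)^+\quad\text{restricted by}\quad
  \neg\big(\mathtt{item}\dbl\mathtt{Fragile}\sh
  \mathtt{item}\dbl\mathtt{Heavy}\sh(\mathtt{item}\dbl\top)^*\big)\\
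&\mathtt{Order}\to\ext\big(\{\mathtt{Parcel}\},\
  \mathtt{buyer}\dbl\mathtt{Client}\sh(\mathtt{item}\dbl\mathtt{Delayed})^*\big)\\
&\mathtt{Client}\to\mathtt{name}\dbl\top\sh(\mathtt{buyer}^-\dbl\mathtt{Order})^+
\end{align*}
An order has a buyer. After some delayed items are set aside, its remaining
items form a parcel in which no fragile item travels with a heavy one. A client
has a name and is the buyer of at least one order.

We study \emph{containment}: does every graph that satisfies a schema $H$ also
satisfy a schema $K$? Staworko and Wieczorek~\cite{SW} considered the original
core of \ShEx, which has none of the above operators, and proved that
containment is coNEXP-hard and in $\mathrm{co2NEXP}^{\mathrm{NP}}$. We ask the
same question for the language as it now stands. Two new difficulties arise.

The first concerns counter-examples. The method of~\cite{SW} fuses nodes that
have the same types. With negation this is unsound, because fusing may close a
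cycle and thereby give a node a recursive type that it was required to lack.
With inverse edges it also changes the neighborhoods being counted. Moreover,
finiteness of the graph starts to matter: no nonempty finite graph has
out-degree two and in-degree one everywhere. We replace fusing with a criterion
that tells when copies of given neighborhoods can be assembled into a finite
counter-example.

The second concerns a single neighborhood. Inheritance quantifies over the ways
of dividing a bag of edges, and the restriction under this quantifier may use
negation and further inheritance. Since bases have names and can be reused, a
small schema unfolds into an exponentially large arithmetic formula with
alternating quantifiers. We show that the full power of such formulas can be
exploited.

Our results are as follows:
\begin{itemize}
\itemsep0pt
\item containment is decidable and polynomial-time equivalent to the
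  first-order theory of $(\N,+)$ (Theorem~\ref{thm:main});
\item for every $k\ge0$, containment for schemas with at most $k$ nested
  negations is complete for the level $\Pi_{k+1}^{\TwoEXP}$ of the doubly
  exponential hierarchy (Theorem~\ref{thm:main});
\item validation is PSPACE-complete, even without negation
  (Proposition~\ref{prop:validation}), so the NP bound stated
  in~\cite[Proposition~2]{Inh} fails unless $\mathrm{NP}=\mathrm{PSPACE}$;
\item containment is undecidable if restrictions may call each other
  cyclically, which the well-definedness conditions of~\cite{Inh} allow, and
  also if a schema may name one node (Section~\ref{sec:undec}).
\end{itemize}

\paragraph{Related work}
The closest work is~\cite{SW}, whose lower bound comes from commutative regular
expressions~\cite{HH16}. Validation for \ShEx\ with negation is analyzed
in~\cite{BLP17,Common}, and containment for fragments of recursive SHACL
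in~\cite{PKM22,OOS26}. We know of no earlier result on containment with
inheritance. Logics that combine negation with splitting of bags are well known
for unordered trees~\cite{DLM04}.

We borrow several ideas. Balance equations are the usual tool for finite models
with counting~\cite{LST05}. Boja\'nczyk~\cite{Boj02} characterized finite
satisfiability of the two-way $\mu$-calculus, without counting, by a bound on the
length of traces. Pairing a balance condition with a reachability condition
follows the treatment of continuous Petri nets~\cite{FH15}. Our arithmetic
estimates follow Weispfenning~\cite{Wei90} and Haase et al.~\cite{HKMMZ24}. The
lower bound uses the bounded multiplication of Fischer and Rabin~\cite{FR74} and
codes computations by remainders, as Haase~\cite{Haa14} does one exponential
lower for fragments of Presburger arithmetic.

\paragraph{Organization}
Section~\ref{sec:basics} defines the schemas. Section~\ref{sec:networks}
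characterizes the existence of a finite counter-example.
Section~\ref{sec:inheritance} proves the complexity bounds, and
Section~\ref{sec:undec} the undecidability results.
Section~\ref{sec:conclusions} gives a summary and lists what remains open.

\section{Basic notions}\label{sec:basics}

\paragraph{Graphs}
Let $\Sigma$ be a finite set of labels, given as part of the input, and let
$\Sigma^\pm=\Sigma\cup\{a^-\mid a\in\Sigma\}$, with $(a^-)^-=a$. A \emph{graph}
is a finite directed multigraph with edges labeled in $\Sigma$. It is
\emph{simple} if no two edges have the same source, label, and target. An
$a$-edge from $n$ to $n'$ gives $n$ a \emph{port} labeled $a$ that leads to
$n'$, and gives $n'$ a port labeled $a^-$ that leads to $n$. A loop gives its
node both ports. As in~\cite{SW}, we abstract from the names and literal values
of nodes.

\paragraph{Regular bag expressions}
Let $\Gamma$ be a finite set of \emph{types}. A \emph{typing} $T$ assigns a set
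$T(n)\subseteq\Gamma$ to every node, and we also view it as a set of pairs. The
\emph{neighborhood} of $n$ under $T$ is the bag over $\Sigma^\pm\times2^\Gamma$
that contains one letter $(a,T(n'))$ for each port of $n$ labeled $a$ and
leading to $n'$. \emph{Regular bag expressions} (RBEs) are given by
\[
E::=\epsilon\ \mid\ a\dbl\beta\ \mid\ (E|E)\ \mid\ (E\sh E)\ \mid\ E^{[i;j]},
\]
where $a\in\Sigma^\pm$, $\beta$ is a Boolean combination of types, and
$i\le j\le\infty$ are written in binary. The language $L(a\dbl\beta)$ consists
of the one-letter bags $(a,P)$ such that $P$ satisfies $\beta$. The other
operators denote the empty bag, union, element-wise bag union $\uplus$, and
repetition between $i$ and $j$ times. We write $*$, $+$, $?$ for $[0;\infty]$,
$[1;\infty]$, $[0;1]$, and $\All$ for an RBE that accepts every bag.

\paragraph{Inheritance}
\emph{Expressions} over a finite set of \emph{bases} are given by
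\[
F::=E\ \mid\ F\land F\ \mid\ F\lor F\ \mid\ \neg F\ \mid\ \ext(X,E),
\]
where $X$ is a set of bases. Each base $x$ has a set of \emph{parent} bases, an
RBE $E_x$ called its \emph{body}, and an expression $R_x$ called its
\emph{restriction}. The set $\anc(X)$ is the closure of $X$ under parents, and
$\anc(x)=\anc(\{x\})$. A bag $w$ satisfies an RBE $E$ if $w\in L(E)$, and the
connectives have their usual meaning. Following~\cite{Inh}, we let
$w\models\ext(X,E)$ if $w=w'\uplus\biguplus_{x\in\anc(X)}w_x$ for some bags such
that $w'\in L(E)$ and, for every $x\in\anc(X)$,
\[
w_x\in L(E_x)\qquad\text{and}\qquad
\textstyle\biguplus_{z\in\anc(x)}w_z\models R_x .
\]
A base \emph{calls} its parents and the bases that occur in its restriction.
Except in Section~\ref{sec:undec}, we assume that calls are acyclic. Every
expression then has an \emph{unfolding}, a tree of at most exponential size,
obtained by repeatedly placing $E_x$ and $R_x$, for $x\in\anc(X)$, below each
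$\ext(X,E)$. The \emph{negation depth} of an expression is the largest number of
operators $\neg$ on a branch of its unfolding. Negations inside the formulas
$\beta$ are not counted. They do count for polarity: an occurrence of a type in
the unfolding is \emph{negative} if it lies under an odd number of negations of
either kind.

\paragraph{Schemas}
A \emph{schema} $S$ consists of bases, types $\Gamma$, a set of \emph{main}
types, a definition $\delta(t)$ for each type $t$, and a stratification
$\sigma:\Gamma\to\N$. The definition is an expression, and we write
$t\to\delta(t)$. If $t'$ occurs in the unfolding of $\delta(t)$, we require
$\sigma(t')\le\sigma(t)$, with strict inequality if the occurrence is negative.
The negation depth of $S$ is the maximum over its definitions.

The \emph{maximal typing} of a graph is built one stratum at a time. With the
lower strata fixed, we take the largest set of pairs $(n,t)$ in the current
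stratum under which the neighborhood of each such $n$ satisfies $\delta(t)$. This
set exists because $\delta(t)$ is monotone in the types of its own stratum. A
node \emph{has} the types that the maximal typing assigns to it, and a graph
\emph{satisfies} $S$ if every node has a main type. In~\cite{SW} all types are
main.

\paragraph{Relation to the published syntax}
A \emph{shape} of~\cite{Inh} is a triple expression $e$ with optional modifiers
\textsf{closed} and \textsf{extra}~$P$. It corresponds to an RBE $e\sh I^*$,
where $I$ is the union of atoms for the ports that the shape ignores:
\begin{itemize}
\itemsep0pt
\item $a\dbl\neg t_1\land\dots\land\neg t_r$ for each $a\in P$ used in $e$,
  where $t_1,\dots,t_r$ are the types used with $a$ in $e$;
\item $a\dbl\top$ for each $a\in\Sigma$ not used in $e$, restricted to $a\in P$
  if the shape is closed;
\item $a^-\dbl\top$ for the incoming edges that the shape does not constrain.
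\end{itemize}
An extendable label $x$ with shape $h$ and parents $X$ gives a base and a type.
The type is defined by $\ext(X,h)\land R_x$ or, if $x$ is abstract, by the
disjunction of the definitions of its non-abstract descendants. This translation
is polynomial and preserves negation depth. Note that~\cite{Inh} allows both
\textsf{not} and \textsf{extends} inside restrictions (see Table~3 and Example~2
there).

\paragraph{Containment}
We write $H\subseteq K$ if every simple graph that satisfies $H$ also satisfies
$K$. A \emph{counter-example} is a graph that satisfies $H$ but not $K$.

\paragraph{Complexity classes}
The class $\Sigma_j^{\TwoEXP}$ consists of the languages accepted by alternating
Turing machines that run in time $2^{2^{\mathrm{poly}}}$ and make $j$ blocks of
moves, the first one existential. Their complements form $\Pi_j^{\TwoEXP}$. Thus
$\Pi_1^{\TwoEXP}=\mathrm{co2NEXP}$ and
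$\Pi_2^{\TwoEXP}=\mathrm{co2NEXP}^{\mathrm{NP}}$. Allowing polynomially many
blocks gives $\AEXP$, which is closed under complement. By Berman's
theorem~\cite{Ber80} and padding, deciding sentences of Presburger arithmetic is
$\AEXP$-complete under polynomial-time reductions.

\section{Networks}\label{sec:networks}

We fix schemas $H$ and $K$ with disjoint types and bases, and use $\Gamma$,
$\delta$, $\sigma$ for their union. In this section we express the existence of a
counter-example as a condition on a finite family of neighborhoods.

\subsection{Certificates}

That a node has a type is witnessed by a typing. That it lacks a type needs a
well-founded justification, which we record with ranks.

\begin{definition}
A \emph{ranking} of a graph is a function $\rho$ from pairs $(n,t)$ to
$\N\cup\{\infty\}$ with the following properties, where
$T_\rho=\rho^{-1}(\infty)$.
\begin{enumerate}
\itemsep0pt
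\item If $\rho(n,t)=\infty$, the neighborhood of $n$ under $T_\rho$ satisfies
  $\delta(t)$.
\item If $\rho(n,t)<\infty$, the neighborhood of $n$ does not satisfy
  $\delta(t)$ under the typing
  \[T_\rho\cup\{(n',t')\mid\sigma(t')=\sigma(t),\ \rho(n',t')\ge\rho(n,t)\}.\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:rank}
Every graph has a ranking whose finite values are distinct positive integers.
For every ranking $\rho$, the maximal typing is $T_\rho$.
\end{lemma}
\begin{proof}
Process the strata in increasing order. Start with all pairs of the stratum, and
while some pair violates its definition, remove it and give it the next positive
integer. Give $\infty$ to the pairs that survive. The result is a ranking.

Now let $\rho$ be any ranking, and suppose that $T_\rho$ agrees with the maximal
typing $T$ below some stratum. On that stratum $T_\rho\subseteq T$ by the first
property. If the inclusion is strict, choose $(n,t)\in T\setminus T_\rho$ of
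least rank in the stratum. The typing in the second property then contains $T$
on this stratum and equals $T$ below it. By monotonicity $n$ satisfies
$\delta(t)$ under that typing, a contradiction.
\end{proof}

Let $G$ be a graph with edges $e_1,\dots,e_h$. Form a graph on the nodes $(n,i)$,
for $i\in\mathbb{Z}_{h+1}$, in which each edge $e_j$ from $n$ to $n'$ gives edges
from $(n,i)$ to $(n',i+j)$ with the same label. This graph is simple and has no
loops. A ranking of $G$ lifts to it, so $(n,i)$ has the same types as $n$. Hence
any counter-example proves $H\not\subseteq K$, and if one exists, then one
without loops exists.

\paragraph{Stars}
A \emph{pattern} on a set is a subset, whose elements we call \emph{refuted},
together with a strict linear order on this subset. A \emph{color} is a label in
$\Sigma^\pm$ together with a pattern on $\Gamma\times\{0,1\}$. Its \emph{inverse}
$\bar c$ is obtained by inverting the label and exchanging $0$ and $1$, so
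$\bar c\ne c$. There are exponentially many colors. A \emph{star} is a pair
$(\pi,w)$, where $\pi$ is a pattern on $\Gamma$ and $w$ is a bag of colors that
all induce $\pi$ on $\Gamma\times\{0\}$. The \emph{class} of the star consists of
$\pi$ and the set of colors that occur in $w$.

In a graph without loops, a ranking with distinct finite values gives every node
a star. The refuted positions are those of finite rank, ordered by rank. For a
port of $n$ that leads to $n'$, the positions $(t,0)$ and $(t,1)$ stand for
$(n,t)$ and $(n',t)$.

The two properties of a ranking can be read off the star. Let $w^\infty$ be
obtained from $w$ by replacing each color, with label $a$, by the letter
$(a,P)$, where $P=\{t'\mid(t',1)\text{ is not refuted}\}$. For $t$ refuted in
$\pi$, define $w^t$ in the same way, but also put in $P$ each $t'$ with
$\sigma(t')=\sigma(t)$ and $(t,0)<(t',1)$. The star is \emph{legal} if
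\begin{itemize}
\itemsep0pt
\item $w^\infty\models\delta(t)$ for every $t$ that is not refuted in $\pi$,
\item $w^t\not\models\delta(t)$ for every $t$ that is refuted in $\pi$, and
\item some main type of $H$ is not refuted in $\pi$.
\end{itemize}
It is \emph{violating} if all main types of $K$ are refuted in $\pi$.

\paragraph{Tasks}
In a finite graph, every chain of increasing or decreasing ranks ends. The next
notion captures this. For a color $c$ and sets of types $U,D$ let
\[
U^c=\{t'\mid(t,0)<(t',1)\text{ for some }t\in U\},\qquad
D^c=\{t'\mid(t',1)<(t,0)\text{ for some }t\in D\},
\]
where $<$ is the order of $c$. A \emph{task} is a triple $(c,U,D)$. Given a family
of stars, the \emph{solved} tasks form the least set closed under this rule: a
task $(c,U,D)$ is solved if some star of the family contains $c$ and either
$U=D=\emptyset$, or $(\bar e,U^e,D^e)$ is solved for every color $e$ of that
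star. Which tasks are solved depends only on the classes present in the family.

\begin{definition}\label{def:cert}
A \emph{certificate} is a finite family of legal stars $s=(\pi_s,w_s)$ with
positive integer weights $\lambda_s$ such that
\begin{enumerate}
\itemsep0pt
\item some star is violating;
\item $\sum_s\lambda_sw_s(c)=\sum_s\lambda_sw_s(\bar c)$ for every color $c$;
\item for every star $s$ and every color $c$ of $s$, the task $(c,R,R)$ is
  solved, where $R$ is the set of types refuted in $\pi_s$.
\end{enumerate}
\end{definition}

\subsection{Gluing}

A \emph{network} over a family of stars is a finite set of nodes, each carrying
a star $(\pi,w)$ of the family and having $w(c)$ ports of each color $c$. Some
ports are \emph{glued} in pairs of mutually inverse colors, and the others
\emph{dangle}.

The \emph{dependency digraph} of a network has a vertex $(n,t)$ for each node $n$
and each type $t$ refuted in its pattern. For each dangling port $p$ it also has
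a \emph{phantom} vertex $(p,t)$ for each position $(t,1)$ refuted in the color of
$p$. The \emph{interface} $V(p)$ of a port $p$ of $n$ consists of the vertices
that represent the refuted positions of its color. Here $(t,0)$ is represented by
$(n,t)$, while $(t,1)$ is represented by $(n',t)$ if $p$ is glued to a port of
$n'$, and by $(p,t)$ if $p$ dangles. There is an arc from every lower position to
every higher position in each interface and in the pattern of each node.

Gluing two dangling ports $p$ and $q$ amounts to identifying $V(p)$ with $V(q)$
in the order-preserving way. A network is \emph{acyclic} if its dependency digraph
is. Two dangling ports are \emph{unrelated} if there is no directed path, not even
an empty one, from the interface of either to that of the other. A dangling port
is \emph{isolated} if it is unrelated to all other dangling ports.

\begin{lemma}\label{lem:glue}
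Suppose that two dangling ports $p$ and $q$ are glued.
\begin{enumerate}
\itemsep0pt
\item[(a)] If the network was acyclic and $p,q$ were unrelated, it remains
  acyclic.
\item[(b)] Every isolated port other than $p$ and $q$ remains isolated.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A new cycle would split into nonempty old paths with ends in $V(p)\cup V(q)$.
Each has both ends in the same interface, and by acyclicity it leads to a higher
position there. The identification preserves the order, so these paths cannot
close up.

(b) The vertices reachable from the interface of an isolated port, and those from
which it is reachable, lie outside $V(p)\cup V(q)$. The identification therefore
changes neither set.
\end{proof}

\begin{lemma}\label{lem:isolated}
For every color $c$ that occurs in a certificate, there is an acyclic network
over the certificate with an isolated port of color $c$.
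\end{lemma}
\begin{proof}
We build a tree along the derivation of the task $(c,R,R)$. Each node $n$ is
created for a task $(e,U_n,D_n)$, carries the star used to solve that task, and
has a distinguished \emph{entry} port of color $e$. The entry port $p$ of the root
dangles. If $U_n=D_n=\emptyset$, the other ports of $n$ dangle. Otherwise each of
them, say of color $e'$, is glued to the entry port of a new node created for the
task $(\overline{e'},U_n^{e'},D_n^{e'})$. The tree is finite because the derivation
is.

A single star is acyclic, since its interfaces overlap only in the vertices of
the node and order these in the same way. By Lemma~\ref{lem:glue}(a) the tree is
acyclic.

Each $U_n$ is upward closed in the pattern of $n$. We claim that no arc leaves the
set $Z=V(p)\cup\{(n,t)\mid t\in U_n\}$. For arcs inside $V(p)$ or inside a node
this is clear, and for arcs from a node to its child it follows from the
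definition of $U_n^{e'}$. Consider an arc from a child to its parent $n$ that
starts in $Z$. Its start lies above some $(n,t)$ with $t\in U_n$ in their common
interface. So does its end, which is therefore in $Z$. Finally, dangling ports
other than $p$ occur only at nodes with $U_n=\emptyset$. This proves the claim,
and also shows that $Z$ avoids the interfaces of these ports. The symmetric
argument with $D_n$ excludes paths into $V(p)$, so $p$ is isolated.
\end{proof}

Isolated ports can be glued freely, but the tree that supplies one of them has
many other dangling ports. The next lemma lets us glue almost all of those.
Distributions of this kind are known, see for example~\cite{GST23}. We include a
short proof.

\begin{lemma}\label{lem:ramsey}
For all $M$ and $\varepsilon>0$ there are increasing maps
$f_1,\dots,f_J:\{1,\dots,M\}\to\N$, with $J\ge1$, that have the following
property. For any $A,A'\subseteq\{1,\dots,M\}$ of equal size, equal entries of the
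lists $(f_j(A))_j$ and $(f_j(A'))_j$ can be matched so that at most
$\varepsilon J$ entries of each list are left over.
\end{lemma}
\begin{proof}
Let $\eta=\varepsilon/4^M$ and let $N$ be large. Consider a zero-sum game in which
the minimizer picks an increasing map $f:\{1,\dots,M\}\to\{1,\dots,N\}$. The
maximizer picks sets $A,A'$ of equal size and a $\{0,1\}$-valued function $g$ on
subsets of $\{1,\dots,N\}$. The payoff is $g(f(A))-g(f(A'))$.

Against a fixed mixed strategy of the maximizer, the expected payoff of $f$ has
the form
\[\textstyle\sum_{A,A'}\big(g_{A,A'}(f(A))-g_{A,A'}(f(A'))\big),\]
where each $g_{A,A'}$ takes values in $[0,1]$. Mark each set $Z$ of at most $M$
elements with the vector $(\lfloor g_{A,A'}(Z)/\eta\rfloor)_{A,A'}$. The number of
possible marks does not depend on $N$. By Ramsey's theorem, for $N$ large in terms
of $M$ and $\eta$, there is a set of $M$ elements on whose subsets the mark depends
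only on the size. Its enumeration $f$ has expected payoff at most
$4^M\eta=\varepsilon$.

By the minimax theorem, the minimizer has a rational mixed strategy that
guarantees payoff at most $\varepsilon$. Write it as a uniform choice from a list
$f_1,\dots,f_J$. Let $g$ indicate the sets that occur more often in $(f_j(A))_j$
than in $(f_j(A'))_j$. Then $J$ times the expected payoff is the number of entries
left over.
\end{proof}

\subsection{Relationship to containment}

\begin{theorem}\label{thm:cert}
$H\not\subseteq K$ if and only if there is a certificate.
\end{theorem}
\begin{proof}
Take a counter-example without loops and a ranking $\rho$ with distinct finite
values in $\{1,\dots,m-1\}$. Give the star of each node weight $1$. By
Lemma~\ref{lem:rank} these stars are legal and one of them is violating. The second
condition of Definition~\ref{def:cert} holds because each edge contributes a color
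and its inverse. For the third, we show that $(c,U,D)$ is solved whenever $c$
occurs at a node $n$ and $U,D$ consist of types refuted at $n$. We use induction on
\[
\max\big(\{0\}\cup\{m-\rho(n,t)\mid t\in U\}\cup\{\rho(n,t)\mid t\in D\}\big).
\]
If this number is $0$, then $U=D=\emptyset$. Otherwise, for each color $e$ at $n$,
follow a port of color $e$ to a node $n'$. The task $(\bar e,U^e,D^e)$ at $n'$ has a
smaller measure, so it is solved.

Conversely, take a certificate. Form the disjoint union of the networks of
Lemma~\ref{lem:isolated}, one for each color that occurs. Add single stars until
each star $s$ is used exactly $\mu\lambda_s$ times, for some common $\mu\ge1$. The
resulting network $\mathcal B$ is acyclic and has as many dangling ports of color
$c$ as of color $\bar c$. Call the chosen isolated port of each color
\emph{reserved}, and all other dangling ports \emph{free}. The free ports can be
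arranged in pairs of mutually inverse colors. Let $h$ be the number of these pairs.

Number the vertices of the dependency digraph of $\mathcal B$ by $1,\dots,M$ so
that all arcs increase. Apply Lemma~\ref{lem:ramsey} with $\varepsilon=1/(h+1)$,
take $J$ copies of $\mathcal B$, and give vertex $v$ of the $j$-th copy the value
$f_j(v)$. For each pair $(q,q')$ of free ports, glue as many copies of $q$ as
possible to copies of $q'$ whose interfaces carry the same set of values. Only
vertices of equal value are identified, so values still increase along arcs and
the network is acyclic. By Lemma~\ref{lem:glue}(b), the reserved ports are still
isolated.

For each color $c$, at most $h\varepsilon J\le J$ free ports of color $c$ still
dangle, and equally many of color $\bar c$. There are $J$ reserved ports of each
color. Glue each remaining free port to a reserved port of the inverse color. The
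unused reserved ports of colors $c$ and $\bar c$ are equal in number, so we can glue
them to each other. Each of these steps involves an isolated port, and by
Lemma~\ref{lem:glue} the network stays acyclic.

No port dangles now, so the network is a graph. Number the vertices of its
dependency digraph so that arcs increase, and give rank $\infty$ to all other pairs
$(n,t)$. These ranks realize the color of every port. As all stars are legal, they
form a ranking. By Lemma~\ref{lem:rank} every node has a main type of $H$, and a node
with a violating star has no main type of $K$.
\end{proof}

\section{Inheritance}\label{sec:inheritance}

We first show that certificates can be taken to have doubly exponential size. We
then prove matching upper and lower bounds.

\subsection{Counter-example}

\paragraph{Presburger formulas}
We view bags as vectors. Refining the translation in~\cite{SW}, we define an
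existential formula $\psi_E(\bar x,n)$ stating that $\bar x$ is a union of $n$ bags
from $L(E)$. The formula $\psi_\epsilon$ says $\bar x=0$. The formula
$\psi_{a\dbl\beta}$ says that $\bar x$ has $n$ letters in total and all of them match
$a\dbl\beta$. Further,
\begin{align*}
\psi_{E_1|E_2}(\bar x,n)&=\exists\bar x_1\bar x_2n_1n_2.\ \bar x=\bar x_1+\bar x_2
 \land n=n_1+n_2\land\psi_{E_1}(\bar x_1,n_1)\land\psi_{E_2}(\bar x_2,n_2),\\
\psi_{E_1\sh E_2}(\bar x,n)&=\exists\bar x_1\bar x_2.\ \bar x=\bar x_1+\bar x_2
 \land\psi_{E_1}(\bar x_1,n)\land\psi_{E_2}(\bar x_2,n),\\
\psi_{E^{[i;j]}}(\bar x,n)&=\exists m.\ in\le m\le jn\land\psi_E(\bar x,m),
\end{align*}
where $m\le\infty\cdot n$ is read as $n>0\lor m=0$. An operator $\ext$ contributes
existential quantifiers for the parts of the bag. So an expression of negation depth
$k$ translates, through its unfolding, into a prenex formula of exponential size
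with at most $k+1$ quantifier blocks.

We use two facts about a system $Mz\le b$ with integer data and $d$ nonnegative
variables. In both, the number of rows plays no role.
\begin{enumerate}
\itemsep0pt
\item[(F1)] If the system has an integer solution and the subdeterminants of $M$ are
  bounded by $\Delta$ in absolute value, then every real solution is within
  $\ell_\infty$-distance $d\Delta$ of an integer one~\cite{CGST86}.
\item[(F2)] If the entries of $M$ and $b$ are bounded by $A\ge2$ in absolute value,
  the integer solutions form a finite union of \emph{linear sets}
  $b_0+\N p_1+\dots+\N p_r$ in which $b_0$ and the $p_i$ have entries at most
  $(dA)^{O(d)}$~\cite{GS78}, \cite[Section~17.1]{Sch86}.
\end{enumerate}

\begin{lemma}\label{lem:semilinear}
The legal stars of any one class form a finite union of linear sets whose vectors
have doubly exponentially many bits.
\end{lemma}
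\begin{proof}
The bags $w^\infty$ and $w^t$ are linear in $w$. Hence the set in question is defined
by a prenex formula with $j$ blocks, $d\ge2$ variables, and coefficients bounded by
$A_0\ge2$, where $j$ is polynomial and $d$ and $\log A_0$ are exponential.

Call a set $Y$ of vectors over $\N$ \emph{$(A,Q)$-simple} if, for each vector $r$ with
entries in $\{0,\dots,Q-1\}$, the set $Y_r=\{u\mid r+Qu\in Y\}$ is a Boolean
combination of linear inequalities whose coefficients and constants are integers
bounded by $A$ in absolute value. The quantifier-free part of our formula defines an
$(A_0,1)$-simple set, and complementation keeps both parameters. We claim that
projecting away a block of variables turns an $(A,Q)$-simple set into a
$((dA)^{O(d)},Q\cdot\Delta!)$-simple one, where $\Delta=(d(A+1))^d$.

Fix the residues of all variables modulo $Q$ and pass to disjunctive normal form. It
suffices to treat a set $\{u\mid\exists z.\ Mu+M'z\le b\}$, where the entries are
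bounded by $A+1$ and the rows include $z\ge0$. Suppose $u$ is in this set. The
polyhedron of real solutions $z$ has a vertex $C^{-1}(b_C-M_Cu)$, where $C$ is a
nonsingular square submatrix of $M'$ and the subscript selects its rows. By (F1)
there is an integer solution of the form
\[
z_{C,v}(u)=C^{-1}(b_C-M_Cu)+v/\det C,
\]
where $v$ is an integer vector with entries bounded by $d\Delta^2$. So our set is the
finite union, over all such $C$ and $v$, of the sets of $u$ for which $z_{C,v}(u)$ is
integral and solves the system. Integrality depends only on $u$ modulo $\Delta!$.
After multiplication by $|\det C|$, the remaining conditions are inequalities in $u$
with entries $(dA)^{O(d)}$. The substitution $u=r'+\Delta!\,u'$ turns $a\cdot u\le b'$
into $a\cdot u'\le\lfloor(b'-a\cdot r')/\Delta!\rfloor$, whose entries obey the same
kind of bound. This proves the claim.

After $j$ projections the set is $(A,Q)$-simple with
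$\log A\le d^{O(j)}\log(dA_0)$, which is exponential. Each value of $\Delta$ used on
the way is doubly exponential, and hence so is $\log Q$. It remains to apply (F2) to
each disjunct of each $Y_r$ and to map the result back by $u\mapsto r+Qu$.
\end{proof}

\begin{theorem}\label{thm:small}
If $H\not\subseteq K$, there is a certificate of doubly exponential size, with all
numbers written in binary.
\end{theorem}
\begin{proof}
Start with any certificate. Let $m$ be the number of colors, and let $\partial w$ be
the vector with entries $w(c)-w(\bar c)$. The second condition of
Definition~\ref{def:cert} reads $\sum_s\lambda_s\partial w_s=0$.

Choose one star from each class that is present. There are at most doubly
exponentially many classes. By Carath\'eodory's theorem, the weighted sum of
$\partial w_s$ over the other stars is a nonnegative combination of at most $m$ of
these vectors. We thus obtain a subfamily of doubly exponential cardinality that has
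the same classes and satisfies the second condition with rational weights
$\lambda_s\ge1$.

By Lemma~\ref{lem:semilinear}, each of its bags $w_s$ lies in a linear set
$b_s+\sum_i\N p_{s,i}$ of legal stars of the same class, with small vectors. Therefore
the system
\[
\textstyle\sum_s\big(\lambda_s\,\partial b_s+\sum_i\mu_{s,i}\,\partial p_{s,i}\big)=0,
\qquad\lambda_s\ge1,\qquad\mu_{s,i}\ge0
\]
in the unknowns $\lambda_s,\mu_{s,i}$ has a rational solution. It has $m$ equations.
In a basic solution at most $m$ unknowns exceed their lower bounds, and by Cramer's
rule the numerators and a common denominator have doubly exponentially many bits.
Clearing the denominator gives an integer solution of this size.

Replace each $s$ by the star with bag $b_s+\sum_i\mu_{s,i}p_{s,i}$ and weight $1$ and,
if $\lambda_s>1$, the star with bag $b_s$ and weight $\lambda_s-1$. The new stars are
legal and satisfy the second condition. The other two conditions depend only on the
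set of classes, which has not changed.
\end{proof}

\subsection{Complexity}

\begin{theorem}\label{thm:main}
Containment for \ShEx\ with inheritance, stratified negation, and inverse edges is
$\AEXP$-complete. For each fixed $k\ge0$, containment for schemas of negation depth
at most $k$ is $\Pi_{k+1}^{\TwoEXP}$-complete. The lower bounds hold in the syntax
of~\cite{Inh}, without inverse edges, for schemas with two non-recursive types, both
of them main.
\end{theorem}

\subsubsection{Upper bound}

Let $H$ and $K$ have negation depth at most $k$. To verify $H\not\subseteq K$, guess a
certificate of the size given by Theorem~\ref{thm:small}. There are exponentially many
tasks, so the three conditions of Definition~\ref{def:cert} can be checked in
deterministic doubly exponential time. So can the requirement on main types of $H$.
The rest of legality is a list of assertions $w\models F$, where $w$ has doubly
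exponentially many bits and $F$ is some $\delta(t)$ or $\neg\delta(t)$. Thus $F$ has
negation depth at most $k+1$.

We claim that a list of such assertions of depth at most $j$ can be verified in doubly
exponential time, deterministically if $j=0$, and otherwise with $j$ blocks of moves,
the first one existential.

For $j=0$, an assertion is an existential Presburger sentence of exponential size,
apart from the constants that describe $w$. Its disjunctive normal form consists of
doubly exponentially many integer programs, each with exponentially many variables.
Feasibility of an integer program with $d$ variables is decidable in time $d^{O(d)}$
times a polynomial in its length~\cite{Kan87}. The total time is doubly exponential.

For $j\ge1$, consider the part of each unfolding that lies above all negations. In that
part, guess a disjunct for each $\lor$ and a division of the bag for each $\ext$. What
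remains are memberships in RBEs, which are checked deterministically, and statements
$w'\not\models F'$ with $F'$ of depth at most $j-1$. If $j=1$, these are also checked
deterministically. Otherwise choose one of them universally and run the dual of the
procedure for $j-1$. That procedure begins with a universal block, so there are $j$
blocks in total. This proves the claim.

The guess of the certificate merges with the first block, so non-containment is in
$\Sigma_{k+1}^{\TwoEXP}$. The time bound is uniform in $k$, and $k$ is at most the size
of the input. Hence the unrestricted problem is in $\AEXP$.

\subsubsection{Lower bound}

\paragraph{Programs}
A \emph{program} is a sequence of definitions $P_i(\bar x_i):=\varphi_i$. The formula
$\varphi_i$ is built with $\land$, $\lor$, $\neg$, $\exists$ from \emph{calls}
$P_j(\bar y)$, where $j<i$, and from the atoms
\[
x=0,\qquad x=1,\qquad x=y,\qquad x<y,\qquad x=y+z
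\]
on distinct variables. Every variable is declared just once in the program, as a
parameter or by a quantifier. A program is evaluated relative to a \emph{bound} $B$:
all variables range over $\{0,\dots,B\}$. Its negation depth is measured after
expanding the calls. The relations $\le$ and $\ne$, repeated arguments, and small
constants are abbreviations that need no negation.

Give each variable $x$ its own label $a_x$. Let $o$ be the type of nodes without
outgoing edges, which in~\cite{Inh} is the closed empty shape. We abbreviate
$a_x\dbl o$ to $a_x$, and consider bags all of whose letters match such atoms.

\begin{lemma}\label{lem:program}
From a program one can compute in polynomial time bases with acyclic calls, and
expressions $\tr{\varphi_i}$ of the same negation depth as $\varphi_i$, with the
following property. Suppose that a bag $w$ has $v_x\le B$ letters $a_x$ for each
parameter $x$ of $P_i$, and exactly $B$ letters $a_x$ for every other variable $x$ of
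$P_1,\dots,P_i$. Then $w\models\tr{\varphi_i}$ if and only if $P_i(\bar v)$ holds with
bound $B$.
\end{lemma}
\begin{proof}
Let $\Rest$ be the star of the union of all $a_v$ such that $v$ does not occur in the
atom being translated. Put
\begin{align*}
\tr{x=0}&=\Rest,&\tr{x=y}&=(a_x\sh a_y)^*\sh\Rest,\\
\tr{x=1}&=a_x\sh\Rest,&\tr{x<y}&=(a_x\sh a_y)^*\sh a_y^+\sh\Rest,\\
&&\tr{x=y+z}&=\big((a_x\sh a_y)\,|\,(a_x\sh a_z)\big)^*\sh\Rest.
\end{align*}
The translation commutes with the Boolean connectives. For a formula $\varphi$, let
$b_\varphi$ be a base that has no parents, whose body is the star of the union of all
$a_v$, and whose restriction is $\tr\varphi$. Then $\ext(\{b_\varphi\},E)$ holds if
removing some sub-bag in $L(E)$ leaves a bag that satisfies $\tr\varphi$. Put
\[
\tr{\exists x\,\varphi}=\ext(\{b_\varphi\},a_x^*).
\]
Consider a call $P_j(y_1,\dots,y_r)$, where $P_j$ has the parameters $x_1,\dots,x_r$.
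We translate it as we would
$\exists x_1\dots\exists x_r\,(\bigwedge_lx_l=y_l\land\varphi_j)$, but with
$\ext(\{b_{\varphi_j}\},\epsilon)$ in place of $\tr{\varphi_j}$. All calls to $P_j$
share the base $b_{\varphi_j}$, so the size is polynomial.

Correctness follows by induction with this invariant. When a subformula of $\varphi_i$
is evaluated, the number of letters $a_x$ is the current value of $x$ if $x$ is in
scope, and it is $B$ if $x$ is quantified inside the subformula or belongs to an
earlier definition. Removing letters $a_x$ from a supply of $B$ yields exactly the
values $0,\dots,B$.
\end{proof}

\paragraph{Arithmetic}
Let $\ell_i=2^{2^i}$. Consider the following definitions, none of which uses negation:
\begin{align*}
\Sc_0(y,z)&:=z=y+y,\\
\Sc_{i+1}(y,z)&:=\exists v.\ \Sc_i(y,v)\land\Sc_i(v,z),\\
\Mul_0(x,y,z)&:=(x=0\land z=0)\lor(x=1\land z=y),\\
\Mul_{i+1}(x,y,z)&:=\exists x_0x_1x_2z_0z_1z_2.\ \Sc_i(x_1,x_2)\land x=x_2+x_0
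   \land\Mul_i(x_0,y,z_0)\\
 &\hspace{7.5em}{}\land\Mul_i(x_1,y,z_1)\land\Sc_i(z_1,z_2)\land z=z_2+z_0,\\
\Rem_i(x,p,r)&:=\exists qv.\ \Mul_i(p,q,v)\land x=v+r\land r<p.
\end{align*}
By induction, $\Sc_i(y,z)$ means $z=\ell_iy$, and $\Mul_i(x,y,z)$ means $x<\ell_i$ and
$z=xy$. Hence $\Rem_i(x,p,r)$ means $0<p<\ell_i$ and $r=x\bmod p$. These meanings are
exact for every bound $B$, because no witness exceeds the largest argument. The constant
$\ell_i$ is defined by $\Sc_i(1,x)$, provided that $B\ge\ell_i$.

\paragraph{Computations}
Let $\mathcal L$ be accepted by an alternating machine in doubly exponential time with
$k+1$ blocks, the first one existential. The number $k$ may be fixed or polynomial in
the length of the input $\omega$. Writing the choices made in each block as a string,
we get a deterministic one-tape polynomial-time machine $\mathcal M$ and a number $n$,
polynomial in $|\omega|$, such that
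\[
\omega\in\mathcal L\iff\exists Y_0\,\forall Y_1\cdots\mathsf{Q}Y_k\in\{0,1\}^{\ell_n}.\
\mathcal M\text{ accepts }\omega\#Y_0\cdots Y_k .
\]
Choose $s\ge n+3$, still polynomial, so that $W=\ell_s$ exceeds the time and space used
by $\mathcal M$ on these inputs and the number of its tableau symbols. Let
$N=W^2=\ell_{s+1}$.

We use functions $Z_0,\dots,Z_k:\{0,\dots,N-1\}\to\N$. For $i<k$, the function $Z_i$
represents the string $Y_i$ whose $u$-th bit is $1$ if and only if $Z_i(u)>0$. The
function $Z_k$ is a candidate tableau of $\mathcal M$, with cell $(i,j)$ stored at
position $iW+j$. Let $\theta$ state that one of the following defects is present:
\begin{itemize}
\itemsep0pt
\item a cell holds a number that is not a tableau symbol;
\item a cell of the first row disagrees with the initial configuration on
  $\omega\#Y_0\cdots Y_{k-1}Y$, where any bit is allowed in the positions of $Y$;
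\item a cell does not follow by the transition function from the cells above it, where
  halting configurations repeat;
\item a cell holds the rejecting state if $k$ is even, or the accepting state if $k$ is
  odd.
\end{itemize}
Each defect involves a constant number of cells. So $\theta$ is an existential formula
of polynomial size without negation. It uses addition, order, the predicates $\Sc_i$,
and look-ups $Z_i(u)=v$, and the positions it computes are below $N^2$. Put
$\Phi=\theta$ if $k=0$, and otherwise
\[
\Phi=\exists Z_1\neg\exists Z_2\neg\cdots\exists Z_k\neg\theta .
\]
This formula has $k$ negations. A tableau without defects is an accepting computation if
$k$ is even and a rejecting one if $k$ is odd. Hence
\begin{equation}\label{eq:L}
\omega\in\mathcal L\iff\exists Z_0\,\neg\Phi .
\end{equation}
This equivalence holds whenever the $Z_i$ range over a set of functions that includes
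all those with values below $N$.

\paragraph{Coding functions by numbers}
We code functions by remainders modulo $N$ pairwise coprime numbers. These moduli are
kept in a linked list, described by four parameters $y,z,z',p_0$. A number $p$ is
\emph{marked} if $N\le p<N^2$ and $p$ divides $y$. Its \emph{index} is $z\bmod p$ and its
\emph{successor} is $z'\bmod p$. Let $\Bad(y,z,z',p_0)$ state that at least one of the
following holds:
\begin{enumerate}
\itemsep0pt
\item $p_0$ is unmarked or its index is not $0$;
\item some marked number with index $u<N-1$ has a successor that is unmarked or whose
  index is not $u+1$;
\item two distinct marked numbers have the same index or a common divisor greater
  than $1$.
\end{enumerate}
Assume $B\ge N^2=\ell_{s+2}$. Then $\Bad$ can be written with $\Rem_{s+2}$ and without
negation. For example, $p$ is unmarked if and only if $p<N$, or $p\ge N^2$, or $y$ has a
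positive remainder modulo $p$.

Suppose that $\Bad$ is false for parameters bounded by $B$. Then each $u<N$ is the index
of exactly one marked number $p_u$, and these numbers are pairwise coprime. Also $y>0$,
since otherwise the even numbers $N$ and $N+2$ would both be marked. So
$\prod_up_u\le y\le B$. Let a number $x$ code the function $u\mapsto x\bmod p_u$. By the
Chinese remainder theorem, every function with values below $N$ has a code that is at
most $B$. The look-up $Z(u)=v$ becomes the statement that some marked $p$ has index $u$
and satisfies $x\bmod p=v$, which needs no negation. In this way $\Phi$ becomes a program
formula $\Phi'(x_0,y,z,z',p_0)$ of negation depth $k$, where $x_0$ codes $Z_0$.

Parameters that make $\Bad$ false do exist. By Chebyshev's estimate there are at least
$N^2/(4\log_2N)-N\ge N$ primes in $[N,N^2)$. Choose $p_0>\dots>p_{N-1}$ among them, and
let $y$ be their product. A product of two of them is at least $N^2$, so they are the only
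marked numbers. Choose $z,z'<y$ such that $z\equiv u\pmod{p_u}$ for all $u<N$ and
$z'\equiv p_{u+1}\pmod{p_u}$ for all $u<N-1$. Take $B=y$.

\paragraph{The schemas}
End the program with the two definitions
\[
\mathit{Large}:=\exists x.\ \Sc_{s+2}(1,x),\qquad
\mathit{Test}(x_0,y,z,z',p_0):=\Bad\lor\Phi' .
\]
The first holds exactly when $B\ge N^2$. Let $E_0$ be the star of the $\sh$-product that
has the factor $a_v^?$ for each parameter $v$ of $\mathit{Test}$ and the factor $a_v$ for
every other variable $v$. It says that the labels of the other variables all occur the
same number $B$ of times, and those of the parameters at most $B$ times. Both schemas
contain the type $o$. Besides it, they contain one type each:
\[
H:\ r\to E_0\land\tr{\mathit{Large}},\qquad\qquad K:\ e\to\tr{\mathit{Test}} .
\]
All types are main. In the syntax of~\cite{Inh}, each RBE other than a body is a closed
shape, and the bases are abstract labels without proper descendants, so they are never
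assigned to nodes.

In a graph that satisfies $H$, every edge leads from a node of type $r$ to a node of type
$o$, and no node has both types. In particular, nodes of type $r$ have no incoming edges.
Every choice of $B\ge N^2$ and of parameters bounded by $B$ is realized by such a node in
some simple graph that satisfies $H$. By Lemma~\ref{lem:program}, therefore,
$H\not\subseteq K$ if and only if $\mathit{Test}$ is false for some such choice. By the
properties of $\Bad$, this happens if and only if $\exists Z_0\,\neg\Phi$ holds.
By~\eqref{eq:L} it is equivalent to $\omega\in\mathcal L$.

The schemas are computed in polynomial time and have negation depths $0$ and $k$. This
completes the proof of Theorem~\ref{thm:main}.\qed

\medskip
Reuse of bases also affects validation. The reason is the same as for circuits over sets
of numbers~\cite{MW07}.

\begin{proposition}\label{prop:validation}
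Deciding whether a simple graph satisfies a schema with inheritance is PSPACE-complete.
Hardness holds without negation, recursive types, or inverse edges.
\end{proposition}
\begin{proof}
The procedure in Lemma~\ref{lem:rank} makes polynomially many tests $w\models\delta(t)$, on
bags with polynomially many letters. Each test can be done by a recursion of polynomial
depth that tries all divisions of the bag. At the leaves, membership in an RBE is in NP, by
the formula $\psi_E$ restricted to the letters of $w$.

For hardness, take a quantified Boolean formula
$\mathsf Q_1x_1\cdots\mathsf Q_mx_m\,\chi$ in negation normal form. Define
$P^m(x_1,\dots,x_m):=\chi$, writing literals as $x=1$ and $x=0$. For $i=m,\dots,1$ define
\[
P^{i-1}(x_1,\dots,x_{i-1}):=P^i(x_1,\dots,x_{i-1},0)\circ P^i(x_1,\dots,x_{i-1},1),
\]
where $\circ$ is $\land$ if $\mathsf Q_i=\forall$ and $\lor$ otherwise. Rename the variables
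apart and apply Lemma~\ref{lem:program} with $B=1$. Consider the graph with two nodes and one
edge of each label from the first to the second. It satisfies the schema with main types $o$
and $e\to\tr{P^0}$ if and only if the formula is true.
\end{proof}

\section{Cycles and constants}\label{sec:undec}

We now show that the two limitations in our definition of schemas are necessary. Both proofs
reduce from the halting problem for two-counter machines started with empty counters.

\subsection{Cyclic restrictions}

The well-definedness conditions of~\cite[Definitions~3 and~6]{Inh} require the parent relation
to be acyclic. They do not constrain the bases used inside a restriction. Cycles of such calls
have an unambiguous meaning if each call removes at least one edge, since satisfaction is then
defined by induction on the size of the bag. The result resembles conjunctive grammars, which
are undecidable even over one letter~\cite{JO10}. Here a direct argument is short.

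\begin{theorem}\label{thm:cyclic}
Containment is undecidable for the well-defined schemas of~\cite{Inh}, even without negation
or recursive types, and even if every call made in a restriction removes an edge.
\end{theorem}
\begin{proof}
We use the notation of Lemma~\ref{lem:program} with four variables $x_1,y_1,x_2,y_2$. The value
of counter $i$ is the number of letters $a_{x_i}$ minus the number of letters $a_{y_i}$. Each
state $q$ of the machine is a base without parents whose body allows any bag of these letters.
The halting state has no restriction. If $q$ increments counter $i$ and moves to $q'$, put
$R_q=\ext(\{q'\},a_{y_i})$. If $q$ moves to $q'$ when counter $i$ is zero, and otherwise
decrements it and moves to $q''$, put
\[
R_q=\big(\tr{x_i=y_i}\land\ext(\{q'\},a_{x_i}\sh a_{y_i})\big)\lor
    \big(\tr{y_i<x_i}\land\ext(\{q''\},a_{x_i})\big).
\]
By induction on its size, a bag with nonnegative counter values satisfies $R_q$ if and only if
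the machine halts from $q$ with these values before the letters run out.

Assume that the initial state $q_0$ is not the halting state. Let $H$ have the main types $o$
and
\[r\to\tr{x_1=y_1}\land\tr{x_2=y_2}\land\ext(\{q_0\},\epsilon),\]
and let $K$ have only the type $o$. A node of type $r$ has an outgoing edge, and such a node can
exist if and only if the machine halts. So $H\subseteq K$ if and only if it does not halt. The
schemas have no parents and no negative dependencies, so they are well-defined.
\end{proof}

\subsection{Constants}

\ShEx\ can also test whether a node is a given IRI. We model this by an expression $\mathsf c$
that holds at one designated node only. Combining constants with inverse edges, counting, and
fixpoints is a known source of undecidability~\cite{BP04}, and finite graphs are no exception.

\begin{proposition}\label{prop:const}
Containment is undecidable for schemas with inverse edges, stratified negation, and one
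constant, even without inheritance.
\end{proposition}
\begin{proof}
Present the machine by transitions $\tau$, each an increment, a decrement, or a successful zero
test, and assume that it halts only with empty counters. The labels are the transitions and two
further labels $m_1,m_2$. A Boolean combination of RBEs and $\mathsf c$ can state the following
conditions on a node.
\begin{itemize}
\itemsep0pt
\item It has at most one incoming and at most one outgoing transition, and if it has both, they
  agree on the state between them.
\item If it has no incoming transition, then it is $\mathsf c$ and has an outgoing transition
  from the initial state. If it has no outgoing transition, then it has an incoming transition
  to the halting state.
\item It has exactly one outgoing (incoming) $m_i$-edge if its outgoing transition increments
  (decrements) counter $i$, and none otherwise.
\end{itemize}
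For $i=1,2$ add the following types, where $\tau$ ranges over all transitions, $\zeta$ over the
zero tests of counter $i$, and $\nu$ over the remaining transitions:
\begin{align*}
C_i&\to\big(\,|_\tau\,\tau\dbl C_i\ |\ m_i\dbl C_i\big)\sh\All,\\
A_i&\to\big(\,|_\nu\,\nu\dbl A_i\ |\ |_\zeta\,\zeta\dbl B_i\big)\sh\All,\\
B_i&\to\big(\,|_\tau\,\tau\dbl B_i\ |\ m_i^-\dbl A_i\big)\sh\All.
\end{align*}
Each rule lists moves between pairs of a node and a type. A node has one of these types exactly
when an infinite sequence of moves starts from that pair. The only main type of $H$ requires the
three local conditions and the negations of these six definitions.

Take a nonempty graph that satisfies $H$. No node has type $C_i$, so the transitions form a single
path starting at $\mathsf c$, and the $m_i$-edges match increments bijectively with later
decrements. Suppose that counter $i$ is positive at one of its zero tests. Then some $m_i$-edge,
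from $n$ to $n'$, passes over this test. There is a cycle of moves that leads from $(n,A_i)$ along
the path to $(n',B_i)$ and back along that edge, a contradiction. So the path is a halting run.

Conversely, take a halting run and match each decrement with a distinct earlier increment. No
$m_i$-edge passes over a zero test of counter $i$. The number of such tests before the current node
therefore never decreases in a move of $A_i$ or $B_i$, and it increases in each move from $A_i$ to
$B_i$. Every cycle would contain a move of the latter kind, so there is none. All moves of $C_i$ go
forward. Thus the graph satisfies $H$.

Let $K$ have no main type. Then $H\subseteq K$ if and only if the machine does not halt.
\end{proof}

\section{Conclusions and Future Work}\label{sec:conclusions}

Figure~\ref{fig:summary} collects the results. Containment remains decidable when \ShEx\ is extended
with negation, inverse edges, and inheritance, and its complexity is governed by the nesting of
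negations. The class $\mathrm{co2NEXP}^{\mathrm{NP}}$, which appears in~\cite{SW} as an upper bound
for the core language, is the exact complexity for inheritance with one level of negation. For the
design of the standard, Theorem~\ref{thm:cyclic} suggests that the acyclicity requirement should
cover the bases used inside restrictions.

\begin{figure}[htb]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|}
\hline
Schemas with inheritance and inverse edges&Containment\\
\hline
no negation&co2NEXP-complete\\
negation depth $k$&$\Pi_{k+1}^{\TwoEXP}$-complete\\
arbitrary stratified negation&$\AEXP$-complete\\
with cyclic restrictions&undecidable\\
with negation and one constant&undecidable\\
\hline
\end{tabular}
\caption{Complexity of containment.}\label{fig:summary}
\end{figure}

Several questions are not settled here. Our lower bounds use $\ext$ inside restrictions, so they do
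not apply to schemas that avoid this, and in particular not to schemas without inheritance. We have
not treated data types, nor constants in the absence of inverse edges. Finally, certificates have
doubly exponential size, but the graph built from a certificate depends on Ramsey numbers. It would
be interesting to know whether a counter-example of elementary size always exists.

\end{document}
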